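\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{mydef}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Existence of global solutions to the derivative NLS equation
with a single contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof that the derivative nonlinear Schr\"{o}dinger (DNLS) equation is globally
well-posed in $H^2(\R) \cap H^{1,1}(\R)$, with Lipschitz dependence on the initial data.
Pelinovsky and Shimabukuro proved this by inverse scattering for data without eigenvalues and
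resonances. We make no spectral assumption and solve no Riemann--Hilbert problem.
The supremum of the solution is bounded in terms of a conserved scattering coefficient
by integrating a product of two Jost functions against an analytic weight.
The weight is supplied by the Weierstrass approximation theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the derivative nonlinear Schr\"{o}dinger (DNLS) equation on the line,
\begin{equation}\label{dnls}
\left\{ \begin{array}{l} iu_t+u_{xx} + i(|u|^2 u)_x = 0, \\
u|_{t=0} = u_0, \end{array} \right.
\end{equation}
with initial data of arbitrary size. Let $L^{2,1}(\R)$ consist of the functions $f$ with
$(1+|x|) f \in L^2(\R)$, and let $H^{1,1}(\R)$ consist of the functions $u$ with $u, u_x \in L^{2,1}(\R)$.
We abbreviate
$$
Y := H^1(\R) \cap L^{2,1}(\R), \qquad X := H^2(\R) \cap H^{1,1}(\R),
$$
and use the norms $\|f\|_Y := \|f\|_{H^1} + \|xf\|_{L^2}$ and $\|u\|_X := \|u\|_Y + \|u_x\|_Y$.

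Tsutsumi \& Fukuda \cite{TF} constructed local solutions of (\ref{dnls}) in $H^s(\R)$ for $s > \frac32$.
Hayashi \cite{Hayashi} and Hayashi \& Ozawa \cite{HO} removed the derivative from the nonlinearity by a gauge
transformation and obtained global solutions for $\|u_0\|_{L^2}^2 < 2\pi$. Wu \cite{Wu} raised this threshold to
$4\pi$. From that value on, the mass, momentum, and energy no longer control the $H^1(\R)$ norm. The known results for
large data rest on the Lax system of Kaup \& Newell \cite{KN},
\begin{equation}\label{lax1}
\partial_x \psi = U \psi, \qquad U := -i\lambda^2\sigma_3+\lambda Q(u),
\end{equation}
\begin{equation}\label{lax2}
\partial_t \psi = V \psi, \qquad V := - 2i\lambda^4\sigma_3 + 2 \lambda^3 Q(u) + i \lambda^2 |u|^2 \sigma_3
- \lambda |u|^2 Q(u) + i \lambda \sigma_3 Q(u_x),
\end{equation}
where
$$
Q(u) = \begin{bmatrix}0&u\\ -\bar{u} & 0\end{bmatrix}, \qquad
\sigma_3 = \begin{bmatrix} 1&0\\ 0 & -1\end{bmatrix}.
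$$
Since $\sigma_3 Q = -Q\sigma_3$ and $Q(u)^2 = -|u|^2 I$, these matrices satisfy
\begin{equation}\label{curvature}
U_t - V_x + [U,V] = \lambda \, Q\big(u_t - i u_{xx} + (|u|^2u)_x\big),
\end{equation}
and the right-hand side vanishes on solutions of (\ref{dnls}).

The Lax system has been exploited in two ways. The first, which goes back to Lee \cite{Lee}, is to invert the
scattering transform by means of a Riemann--Hilbert problem. Pelinovsky \& Shimabukuro \cite{PS} proved in this way
that (\ref{dnls}) has a unique global solution in $X$, Lipschitz continuous in $u_0$, provided that
(\ref{lax1}) has no eigenvalues or resonances. Liu, Perry \& Sulem \cite{LPS} obtained a parallel result in the smaller
space $H^{2,2}(\R) = \{u \in H^2 : x^2 u \in L^2\}$. Finitely many eigenvalues were added by Pelinovsky, Saalmann \&
Shimabukuro \cite{PSS}, and Jenkins {\em et al.} \cite{JLPS} removed all spectral assumptions in $H^{2,2}(\R)$.

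The second way uses only the conservation of one scattering coefficient, denoted by $a$. Bahouri \& Perelman \cite{BP}
combined it with profile decompositions and B\"{a}cklund transformations to prove global well-posedness in
$H^{1/2}(\R)$, and they have recently treated the periodic problem \cite{BP2}. Harrop-Griffiths, Killip \& Vi\c{s}an \cite{HKV}
proved equicontinuity of orbits in $L^2(\R)$ by an analysis of Fredholm determinants and an induction on the number of
eigenvalues, again with B\"{a}cklund transformations. This gives uniform bounds in $H^1(\R)$, and it led to well-posedness in
$L^2(\R)$ \cite{HKNV}.

We show that none of these tools is needed in the space $X$. The value $|u(x)|^2$ equals an integral, over real
$z = \lambda^2$, of a product of two Jost functions, and an analytic weight can be inserted in this integral at no cost.
For a suitable weight, the integrand is bounded above by a concave quadratic function of the modulus of one Jost function,
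except on a compact interval where it is bounded anyway. Completing the square eliminates the Jost function. What remains
is a bound on $\|u\|_{L^\infty}$ that depends only on $a$.

\begin{mydef}
A solution of (\ref{dnls}) on an interval $I \ni 0$ is a function
$u \in C(I;H^2(\R)) \cap C^1(I;L^2(\R))$ that satisfies (\ref{dnls}) in $L^2(\R)$.
\end{mydef}

\begin{thm}\label{main}
For every $u_0 \in X = H^2(\R) \cap H^{1,1}(\R)$, the Cauchy problem (\ref{dnls}) has a unique global solution $u$, and
$u \in C(\R;X)$. If $R, T > 0$ and $\|u_0\|_X, \|\tilde u_0\|_X \leq R$, then the corresponding solutions satisfy
\begin{equation}\label{uniform}
\sup_{t \in \R} \|u(t)\|_{H^1} \leq C(R)
\end{equation}
and
\begin{equation}\label{lipschitz}
\sup_{|t| \leq T} \|u(t) - \tilde u(t)\|_X \leq C(R,T) \|u_0 - \tilde u_0\|_X.
\end{equation}
\end{thm}

\begin{remark}
Theorem \ref{main} contains Theorem 1 of \cite{PS}. The Lipschitz continuity asserted there is of the form
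(\ref{lipschitz}), with a constant that depends on the size of the data and on the time interval; see Section 5 of \cite{PS}.
The hypothesis on eigenvalues and resonances is not needed here.
\end{remark}

\begin{remark}
What is new is the proof. The statement can also be deduced from the $H^1(\R)$ bound of \cite{HKV} and
standard estimates such as those of Section \ref{sec-proof}. Apart from textbook facts, the only result that we quote
is the local existence theorem in $H^2(\R)$, which is stated as Proposition \ref{prop-local}. We do not recover the
mapping properties of the inverse scattering transform proved in \cite{PS}, nor the low-regularity results of \cite{BP,HKNV}.
\end{remark}

\begin{remark}
The change of variables in Lemma \ref{lem-Jost} comes from \cite{KN,PS}, and the system in Lemma \ref{lem-gauge} comes from
\cite{Hayashi,HO}. Lemmas \ref{lem-scattering} and \ref{lem-time} are standard scattering theory (see, e.g., \cite{FT,PS}).
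We prove all four for completeness. Expressing a potential as a contour integral of products of Jost functions
is the idea of the trace formula of Deift \& Trubowitz \cite{DT}. The closest precedent for our use of positivity is the
vanishing lemma of Zhou \cite{Zhou}, which is made quantitative in Section 4.1 of \cite{PS} in order to invert a singular integral operator.
That $a$ alone should control $u$ is the point of view of \cite{BP,HKV,KNV}. We have not found the weight of Lemma \ref{lem-weight} or the
resulting proof of Proposition \ref{prop-bound} in the literature.
\end{remark}

Section \ref{sec-direct} collects the facts on the spectral problem (\ref{lax1}) that we need.
Section \ref{sec-bound} proves the bound on $\|u\|_{L^\infty}$ and is the core of the paper.
Section \ref{sec-time} derives the conservation laws, and Section \ref{sec-proof} completes the proof of Theorem \ref{main}.

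\section{Direct scattering transform}\label{sec-direct}

Time plays no role in this section and the next. Subscripts $1$ and $2$ denote components of vectors in $\C^2$, and $e_1, e_2$ is the standard basis.
The space $Y$ is embedded into $L^1(\R) \cap L^\infty(\R)$, and the product rule gives
\begin{equation}\label{product}
\|fg\|_Y \leq C \min\left\{ \|f\|_{H^1}, \|f\|_{W^{1,\infty}} \right\} \|g\|_Y.
\end{equation}
One gauge transformation serves both the spectral problem and the evolution equation. For $u \in H^2(\R)$, set
\begin{equation}\label{gauge}
\Theta(x) := \int_{-\infty}^x |u(y)|^2 dy, \qquad q := e^{i\Theta} u, \qquad
p := e^{i\Theta}\left( u_x + \tfrac{i}{2}|u|^2 u \right) = q_x - \tfrac{i}{2} |q|^2 q,
\end{equation}
and write $w := (q,p)$.

\begin{prop}\label{prop-gauge}
The map $u \mapsto w$ is Lipschitz continuous from every ball of $X$ to $Y \times Y$. Conversely, if $u, \tilde u \in H^2(\R)$ and
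$\|w\|_Y, \|\tilde w\|_Y \leq R$, then $u, \tilde u \in X$ and $\|u - \tilde u\|_X \leq C(R) \|w - \tilde w\|_Y$.
\end{prop}

\begin{proof}
The phase $\Theta$ is given by the same formula in terms of $u$ and of $q$, and $e^{\pm i \Theta} \in W^{1,\infty}(\R)$ is a
Lipschitz function of either of them on balls of $Y$. It remains to apply (\ref{product}) to (\ref{gauge}) and to
the inverse formulas $u = e^{-i\Theta} q$ and $u_x = e^{-i\Theta}(p - \frac{i}{2}|q|^2 q)$.
\end{proof}

\subsection{Jost functions}

From now on, $z$ lies in the closed upper half-plane $\overline{\C^+}$ and $\lambda = \sqrt{z}$ lies in the closed first quadrant.
For $u \in X$, the left Jost function $\varphi$ is the bounded solution of the Volterra equation
\begin{equation}\label{volterra}
\varphi(x;z) = e_1 + \lambda \int_{-\infty}^{x} \begin{bmatrix} 1 & 0 \\ 0 & e^{2iz (x-y)} \end{bmatrix} Q(u(y)) \varphi(y;z) dy.
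\end{equation}
Its Neumann series is dominated by the series for $\exp(|\lambda| \|u\|_{L^1})$. Hence $\varphi(x;\cdot)$ is analytic in $\C^+$ and
continuous in $\overline{\C^+}$. The function $e^{-izx}\varphi$ solves (\ref{lax1}), and $\varphi \to e_1$ as $x \to -\infty$.

Equation (\ref{lax1}) is preserved if we reverse $x$, exchange the components of $\psi$, and replace $u$ by
$u^*(x) := \overline{u(-x)}$. We therefore define the right Jost function $\phi$ in terms of the left Jost function $\varphi^*$ of $u^*$:
\begin{equation}\label{reflection}
\phi_1(x;z) := \varphi_2^*(-x;z), \qquad \phi_2(x;z) := \varphi_1^*(-x;z).
\end{equation}
Then $e^{izx}\phi$ solves (\ref{lax1}), and $\phi \to e_2$ as $x \to +\infty$.

\begin{lem}\label{lem-Jost}
Let $\|u\|_X \leq R$, and define
$$
m_1 := e^{i\Theta/2} \varphi_1, \qquad m_2 := e^{-i\Theta/2} \left( 2i\lambda \varphi_2 - \bar{u} \varphi_1 \right).
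$$
Then
\begin{equation}\label{m-bound}
|m_1(x;z) - 1| + |m_2(x;z)| \leq \frac{C(R)}{1+|\lambda|}, \qquad x \in \R, \quad z \in \overline{\C^+}.
\end{equation}
Consequently, with $a_\infty := \exp(-\frac{i}{2}\|u\|_{L^2}^2)$,
\begin{equation}\label{limit}
z \, \varphi_2(x;z) \phi_1(x;z) \to -\tfrac14 a_\infty |u(x)|^2 \quad \mbox{as } |z| \to \infty, \mbox{ uniformly in } \arg z \in [0,\pi].
\end{equation}
\end{lem}

\begin{proof}
The equations $\partial_x\varphi_1 = \lambda u \varphi_2$ and $\partial_x \varphi_2 = 2iz\varphi_2 - \lambda \bar{u}\varphi_1$ become
\begin{equation}\label{ZS}
\partial_x m_1 = \frac{1}{2i} q m_2, \qquad \partial_x m_2 = 2iz m_2 - \bar{p} m_1,
\end{equation}
with $(m_1,m_2) \to (1,0)$ as $x \to -\infty$. Thus
$$
m_1(x) = 1 + \frac{1}{2i}\int_{-\infty}^x q m_2 \, dy, \qquad m_2(x) = -\int_{-\infty}^x e^{2iz(x-y)} \bar{p} m_1 \, dy,
$$
and Gronwall's inequality gives
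$$
|m_1 - 1| + |m_2| \leq \beta(z) e^{\|p\|_{L^1} + \|q\|_{L^1}}, \qquad
\beta(z) := \sup_{x \in \R} \left| \int_{-\infty}^x e^{2iz(x-y)} \bar{p}(y) dy \right|.
$$
Clearly $\beta(z) \leq \|p\|_{L^1}$. For $|z| \geq 1$, we use the Cauchy--Schwarz inequality where $|y| > |z|$ and integrate by parts
where $|y| \leq |z|$, which yields
$$
\beta(z) \leq \sqrt{\frac{2}{|z|}} \, \|yp\|_{L^2} + \frac{2\|p\|_{L^\infty} + \sqrt{2|z|}\, \|p_x\|_{L^2}}{2|z|} \leq \frac{C \|p\|_Y}{|\lambda|}.
$$
Together with Proposition \ref{prop-gauge}, this proves (\ref{m-bound}). In particular, $2i\lambda\varphi_2 \to \bar{u} e^{-i\Theta/2}$ as
$|z| \to \infty$. Applying this to $u^*$, we find from (\ref{reflection}) that
$2i\lambda\phi_1 \to u \exp(-\frac{i}{2}\int_x^{\infty} |u|^2 dy)$. The product of the two limits is (\ref{limit}).
\end{proof}

\subsection{Scattering coefficients}

For real $z$, put $\epsilon := 1$ if $z \geq 0$ and $\epsilon := -1$ if $z < 0$, so that $\bar\lambda = \epsilon\lambda$. By (\ref{volterra}), the limits
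$$
a(z) := \lim_{x \to +\infty} \varphi_1(x;z), \qquad b(z) := \lim_{x \to +\infty} e^{-2izx} \varphi_2(x;z)
$$
exist. We shall use $a$ and $b$ for real $z$ only.

\begin{lem}\label{lem-scattering}
Let $\|u\|_X \leq R$. For all $x, z, z' \in \R$, we have the identities
\begin{equation}\label{unitarity}
|a|^2 + \epsilon |b|^2 = |\varphi_1|^2 + \epsilon |\varphi_2|^2 = |\phi_2|^2 + \epsilon |\phi_1|^2 = 1,
\end{equation}
\begin{equation}\label{scattering}
\varphi_2 = b \, e^{2izx} \phi_2 - \epsilon \, a \, \bar\phi_1,
\end{equation}
and the bounds
\begin{equation}\label{ab-bounds}
|a(z) - a_\infty| \leq \frac{C(R)}{1+|\lambda|}, \qquad |b(z)| \leq \frac{C(R)}{(1+|\lambda|)^2}, \qquad
|a(z) - a(z')| \leq C(R) |z-z'|^{1/4}.
\end{equation}
\end{lem}

\begin{proof}
Let $\psi$ and $\chi$ solve (\ref{lax1}) with real $z$. Differentiation shows that $\psi_1\chi_2 - \psi_2\chi_1$ and
$\psi_1\bar\chi_1 + \epsilon\psi_2\bar\chi_2$ do not depend on $x$. We choose $\psi$ and $\chi$ among $e^{-izx}\varphi$ and $e^{izx}\phi$ and let
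$x \to \pm\infty$. This gives (\ref{unitarity}), as well as
$$
\varphi_1\phi_2 - \varphi_2\phi_1 = a, \qquad \epsilon\varphi_1\bar\phi_1 + \varphi_2\bar\phi_2 = b \, e^{2izx}.
$$
Solving these two equations for $\varphi_2$, we obtain (\ref{scattering}).

As $x \to +\infty$, we have $a_\infty m_1 \to a$ and $|m_2| \to 2|\lambda b|$. So the first two bounds in (\ref{ab-bounds}) follow from
(\ref{m-bound}), where for $|z| \leq 1$ we also use $|b|^2 \leq 1 + |a|^2$. By (\ref{ZS}), the vector $(m_1, e^{-2izx}m_2)$ solves a linear system whose
only nonzero coefficients are $\frac{1}{2i} q e^{2izx}$ and $-\bar{p}e^{-2izx}$. They are bounded in $L^1(\R)$ by $C(R)$. When $z$ is replaced by $z'$,
they change in $L^1(\R)$ by at most
$$
2|z-z'|^{1/4} \int_\R |x|^{1/4} (|p| + |q|) dx \leq C(R) |z-z'|^{1/4}.
$$
Gronwall's inequality then gives the third bound.
\end{proof}

\section{Estimates on the potential}\label{sec-bound}

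By (\ref{unitarity}), the Jost functions are bounded by one for $z \geq 0$, whatever the potential is. For $z < 0$ they may be large, but there
$|a|^2 = 1 + |b|^2 \geq 1$. We shall divide by $a$ only on the negative half-line, which is why eigenvalues and resonances play no role.

\subsection{Construction of an analytic weight}

\begin{lem}\label{lem-weight}
Let $\|u\|_X \leq R$. There exist a number $z_0 > 0$ and a function $h$, analytic in $\C^+$ and continuous in $\overline{\C^+}$, such that
$z_0 + \sup|h| \leq C(R)$, $h(z) \to \bar{a}_\infty$ as $|z| \to \infty$, and
\begin{equation}\label{omega}
\omega(z) := \epsilon \im (ah) - |bh| \geq \frac{1}{1+|\lambda|}, \qquad z \in \R \setminus [0,z_0].
\end{equation}
\end{lem}

\begin{proof}
By (\ref{ab-bounds}), there is $C_0 = C_0(R)$ such that $|a - a_\infty| + |b| \leq C_0 (1+|\lambda|)^{-1}$ on $\R$.
For $z < 0$, it follows from (\ref{unitarity}) that
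$$
1 \leq |a| \leq 1 + C_0, \qquad |b| \leq \rho |a|, \qquad \mbox{where} \quad \rho := \frac{C_0}{\sqrt{1 + C_0^2}} < 1.
$$
Set $\Lambda := 3/(1-\rho)$ and $K := 2C_0 + 4$.

The function $\zeta := (1 - i\lambda)^{-1}$ is analytic in $z \in \C^+$, is bounded by one, and vanishes at infinity. For $z \leq 0$, it equals
$(1+|\lambda|)^{-1}$, so it maps $[-\infty,0]$ homeomorphically onto $[0,1]$. Thus $(1 - i\Lambda)/a$ is a continuous function of $\zeta \in [0,1]$, where
$a = a_\infty$ at $\zeta = 0$. By the Weierstrass approximation theorem, there is a polynomial $P$ such that
\begin{equation}\label{weierstrass}
\left| a P(\zeta) - (1 - i\Lambda) \right| \leq \tfrac12, \qquad z \in [-\infty,0].
\end{equation}
By (\ref{ab-bounds}), the functions $(1 - i\Lambda)/a$ with $\|u\|_X \leq R$ are bounded and equicontinuous on $[0,1]$, and hence form a totally bounded subset
of $C([0,1])$. We may therefore take $P$ from a finite list of polynomials that depends only on $R$. Define
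$$
h(z) := \bar{a}_\infty + K \zeta P(\zeta).
$$
Then $\sup|h| \leq C(R)$ and $h \to \bar{a}_\infty$ at infinity. Since $|\im(a\bar{a}_\infty)| \leq |a - a_\infty|$, we have for real $z$
\begin{equation}\label{J}
(1+|\lambda|) \, \omega \geq K J - C_0, \qquad J := (1+|\lambda|) \big[ \epsilon \im (a \zeta P(\zeta)) - |b \zeta P(\zeta)| \big].
\end{equation}
It suffices to show that $J \geq \frac12 - \frac1K$ outside $[0,z_0]$, because $K(\frac12 - \frac1K) - C_0 = 1$.

If $z < 0$, then $(1+|\lambda|)\zeta = 1$, and (\ref{weierstrass}) gives
$$
J \geq -\im(aP) - \rho|aP| \geq \left(\Lambda - \tfrac12\right) - \rho\left(\Lambda + \tfrac32\right) \geq (1-\rho)\Lambda - 2 = 1.
$$
If $z \to +\infty$, then $(1+\lambda)\zeta \to i$, $P(\zeta) \to P(0)$, $a \to a_\infty$, and $b \to 0$, all uniformly for $\|u\|_X \leq R$.
So $J \to \re(a_\infty P(0))$ uniformly. This limit is at least $\frac12$, by (\ref{weierstrass}) at $z = -\infty$. Hence
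$J \geq \frac12 - \frac1K$ for $z > z_0$, with $z_0$ depending only on $R$.
\end{proof}

\subsection{Reconstruction formula}

The point of the next statement is that the norm of $u$ in $X$ does not enter the bound.

\begin{prop}\label{prop-bound}
Let $u, u_0 \in X$ have the same coefficient $a$ on $\R$, and let $\|u_0\|_X \leq R$. Then $\|u\|_{L^\infty} \leq C(R)$.
\end{prop}

\begin{proof}
Take $h$ and $z_0$ from Lemma \ref{lem-weight} applied to $u_0$. By Lemma \ref{lem-scattering}, the function $a$ determines $a_\infty$ and $|b|$.
Therefore (\ref{omega}) and the bound on $b$ in (\ref{ab-bounds}) hold for $u$ as well, with the constants of $u_0$.

Fix $x \in \R$, let $\varphi$ and $\phi$ be the Jost functions of $u$, and put $F(z) := \varphi_2(x;z)\phi_1(x;z)$. The product $hF$ is analytic in $\C^+$
and continuous in $\overline{\C^+}$. By (\ref{limit}), $zhF \to -\frac14|u(x)|^2$ as $|z| \to \infty$, so the integral of $hF$ over a large upper semicircle, oriented counterclockwise,
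tends to $-\frac{i\pi}{4}|u(x)|^2$. Cauchy's theorem gives the reconstruction formula
\begin{equation}\label{trace}
\frac{\pi}{4} |u(x)|^2 = \lim_{N \to \infty} \int_{-N}^N \im (hF) \, dz.
\end{equation}
On $[0,z_0]$, we have $|F| \leq 1$ by (\ref{unitarity}). On the rest of the real line, we use the identity
$F = b e^{2izx}\phi_1\phi_2 - \epsilon a |\phi_1|^2$ from (\ref{scattering}) and the inequality $|\phi_2| \leq 1 + |\phi_1|$ from (\ref{unitarity}).
They yield
\begin{equation}\label{square}
\im(hF) \leq |bh| \, |\phi_1| \, (1 + |\phi_1|) - \epsilon\im(ah) |\phi_1|^2 = |bh| \, |\phi_1| - \omega |\phi_1|^2 \leq \frac{|bh|^2}{4\omega}.
\end{equation}
Inserting these bounds and (\ref{omega}) into (\ref{trace}), we arrive at
$$
\frac{\pi}{4} |u(x)|^2 \leq z_0 \sup|h| + \frac14 \sup|h|^2 \int_\R (1+|\lambda|) |b(z)|^2 dz.
$$
The integrand is at most $C(R)(1 + |z|)^{-3/2}$ by (\ref{ab-bounds}), which finishes the proof.
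\end{proof}

\begin{remark}
Proposition \ref{prop-bound} is a nonlinear version of Agmon's inequality. To leading order for small $u$, we have $a = 1$ and
$b = -\lambda\int_\R e^{-2izy}\bar{u}(y)dy$. In this approximation, (\ref{trace}) and (\ref{square}) with the weight $h = 1 + i\kappa/z$, $\kappa > 0$, reduce to
$\|u\|_{L^\infty}^2 \leq \kappa\|u\|_{L^2}^2 + \frac{1}{4\kappa}\|u_x\|_{L^2}^2$. This observation is not used below.
\end{remark}

\section{Time evolution}\label{sec-time}

\subsection{Conservation of the scattering coefficient}

\begin{lem}\label{lem-time}
If $u \in C(I;X)$ is a solution of (\ref{dnls}), then $a(z)$ is independent of $t \in I$ for every $z \in \R$.
\end{lem}

\begin{proof}
We may assume that $I$ is compact. Fix $z \in \R$, and let $\Psi(x,y)$ be the matrix solution of (\ref{lax1}) with $\Psi(y,y) = I_{2 \times 2}$.
Since $-iz\sigma_3$ is skew-Hermitian, the norm of $\Psi(x,y)$ is at most $\exp(|\lambda|\|u(t)\|_{L^1})$. Write $\Psi_L := \Psi(L,-L)$.
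We have $U \in C^1(I;L^1(-L,L))$ and $V \in C(I;H^1(-L,L))$, so Duhamel's formula and (\ref{curvature}) give
\begin{align*}
\partial_t \Psi_L &= \int_{-L}^L \Psi(L,y) U_t(y) \Psi(y,-L) dy = \int_{-L}^L \partial_y \big[ \Psi(L,y) V(y) \Psi(y,-L) \big] dy \\
&= V(L)\Psi_L - \Psi_L V(-L).
\end{align*}
As $L \to \infty$, the matrices $V(\pm L)$ tend to $-2i\lambda^4\sigma_3$, boundedly in $t \in I$. The commutator $[\sigma_3,\Psi_L]$ has zero diagonal, so
$\partial_t (\Psi_L)_{11} \to 0$ boundedly. On the other hand, $\varphi(L;z) = e^{2izL}\Psi_L \varphi(-L;z)$ implies that
$a(z) = \lim_{L \to \infty} e^{2izL}(\Psi_L)_{11}$. The claim follows by integration in $t$ and dominated convergence.
\end{proof}

\subsection{Evolution of the gauge variables}

\begin{lem}\label{lem-gauge}
If $u$ is a solution of (\ref{dnls}) on $I$, then $w = (q,p) \in C(I;H^1) \cap C^1(I;H^{-1})$ satisfies
\begin{equation}\label{system}
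iq_t + q_{xx} = i q^2 \bar{p}, \qquad ip_t + p_{xx} = -i p^2 \bar{q}.
\end{equation}
Moreover, $\|u\|_{L^2}$ and
\begin{equation}\label{energy}
E := \int_\R q_x \bar{p} \, dx = \|p\|_{L^2}^2 + \frac{i}{2}\int_\R |q|^2 q \bar{p} \, dx
\end{equation}
are independent of $t$.
\end{lem}

\begin{proof}
Multiplying (\ref{dnls}) by $\bar{u}$, taking the imaginary part, and integrating, we obtain the conservation of $\|u\|_{L^2}$ and the identity
$\Theta_t = -2\im(\bar{u}u_x) - \frac32|u|^4$. Hence $q \in C(I;H^2) \cap C^1(I;L^2)$. With $\mathcal{L} := i\partial_t + \partial_x^2$, we find
$$
\mathcal{L}q = e^{i\Theta}\left( -\Theta_t u + i|u|^2u_x - |u|^4u \right) = e^{i\Theta}\left( iu^2\bar{u}_x + \tfrac12|u|^4u \right) = iq^2\bar{p}.
$$
The product rule gives
$\mathcal{L}(|q|^2q) = 2|q|^2\mathcal{L}q - q^2\overline{\mathcal{L}q} + 2(q^2\bar{q}_x)_x + 2\bar{q}q_x^2$. Since
$p = q_x - \frac{i}{2}|q|^2q$, it follows that
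\begin{align*}
\mathcal{L}p &= i\left( q^2(\bar{p} - \bar{q}_x) \right)_x + |q|^2q^2\bar{p} + \tfrac12|q|^4p - i\bar{q}q_x^2 \\
&= -|q|^4q_x + \tfrac{i}{4}|q|^6q - i\bar{q}q_x^2 = -ip^2\bar{q}.
\end{align*}
Finally, both $q_x$ and $p$ lie in $C(I;H^1) \cap C^1(I;H^{-1})$, so $E$ is differentiable. When we substitute (\ref{system}), the linear terms cancel and leave
$dE/dt = -\frac12\int_\R (q^2\bar{p}^2)_x dx = 0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

We start from the classical local theory, which is also the starting point in \cite{PS}.

\begin{prop}[\cite{TF}; see also \cite{HO,Takaoka}]\label{prop-local}
For every $r > 0$, there is $\tau > 0$ such that (\ref{dnls}) has a unique solution on $[-\tau,\tau]$ whenever $\|u_0\|_{H^2} \leq r$.
\end{prop}

Let $\|u_0\|_X \leq R$, and let $u$ be the unique solution on its maximal interval of existence $I$. By Proposition \ref{prop-local}, $\|u(t)\|_{H^2}$ is unbounded near any
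finite endpoint of $I$. We write (\ref{system}) in the integral form
\begin{equation}\label{duhamel}
w(t) = S(t)w(0) + \int_0^t S(t-s) \mathcal{N}(w(s)) ds, \qquad S(t) := e^{it\partial_x^2}, \quad \mathcal{N}(w) := (q^2\bar{p}, -p^2\bar{q}).
\end{equation}
Because $xS(t) = S(t)(x - 2it\partial_x)$, the group $S(t)$ is strongly continuous on $Y$, with norm at most $C(1+|t|)$.

\medskip

\noindent {\em Step 1: persistence of the weight.} We regard (\ref{duhamel}) as a linear equation for $w$ with the given potential
${\rm diag}(q\bar{p},-p\bar{q}) \in C(I;H^1)$. Multiplication by this potential is bounded on $L^2(\R)$ and, by (\ref{product}), on $Y$. Since $w(0) \in Y \times Y$,
Picard iteration produces a solution of the linear equation in $C(I;Y)$, and solutions are unique in $C(I;L^2)$. So $w \in C(I;Y)$, and $u \in C(I;X)$ by
Proposition \ref{prop-gauge}.

\medskip

\noindent {\em Step 2: uniform bounds.} Lemma \ref{lem-time} and Proposition \ref{prop-bound} now give
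$$
\|q(t)\|_{L^\infty} = \|u(t)\|_{L^\infty} \leq C(R), \qquad t \in I.
$$
By (\ref{energy}), we have $\|p\|_{L^2}^2 \leq |E| + \frac12\|u\|_{L^\infty}^2\|u\|_{L^2}\|p\|_{L^2}$. Since $E$ and $\|u\|_{L^2}$ are conserved, we conclude that
$\|p(t)\|_{L^2} \leq C(R)$. By (\ref{gauge}), this implies $\|u(t)\|_{H^1} \leq C(R)$ for $t \in I$.

\medskip

\noindent {\em Step 3: global existence.} We apply the dispersive estimate $\|S(t)f\|_{L^\infty} \leq |t|^{-1/2}\|f\|_{L^1}$ to the second component of (\ref{duhamel}).
By Step 2,
$$
\|p(t)\|_{L^\infty} \leq C\|p(0)\|_{H^1} + \left| \int_0^t \frac{\|p(s)\|_{L^2}^2 \|q(s)\|_{L^\infty}}{|t-s|^{1/2}} ds \right| \leq C(R)(1 + |t|^{1/2}).
$$
The product rule gives $\|\mathcal{N}(w)\|_Y \leq C\|w\|_{L^\infty}^2\|w\|_Y$. So (\ref{duhamel}) and Gronwall's inequality yield
\begin{equation}\label{w-bound}
\|w(t)\|_Y \leq C(R,T), \qquad t \in I \cap [-T,T],
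\end{equation}
for every $T > 0$. By Proposition \ref{prop-gauge}, $\|u(t)\|_X$ is bounded on bounded subsets of $I$. Hence $I = \R$, and Step 2 gives (\ref{uniform}).

\medskip

\noindent {\em Step 4: Lipschitz continuity.} Let $\tilde u$ be the solution with initial data $\tilde u_0$, where $\|\tilde u_0\|_X \leq R$.
Both $w$ and $\tilde w$ satisfy (\ref{w-bound}). By (\ref{product}),
$\|\mathcal{N}(w) - \mathcal{N}(\tilde w)\|_Y \leq C(R,T)\|w - \tilde w\|_Y$ on $[-T,T]$. Subtracting the two equations (\ref{duhamel}) and using Gronwall's inequality, we obtain
$$
\sup_{|t| \leq T}\|w(t) - \tilde w(t)\|_Y \leq C(R,T)\|w(0) - \tilde w(0)\|_Y.
$$
The two parts of Proposition \ref{prop-gauge} convert this estimate into (\ref{lipschitz}). Theorem \ref{main} is proved. \hfill $\Box$

\end{document}
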